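# A short proof of the Parker–Stroth theorem on strongly $p$-embedded subgroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finite group and $p$ a prime. A proper subgroup $H$ of order divisible by $p$ is *strongly $p$-embedded* if $H\cap H^g$ is a $p'$-group for every $g\in G\setminus H$. Every non-trivial $p$-element of $G$ then fixes exactly one coset of $H$.

For $p=2$, the groups with such a subgroup were determined by Bender [Be] and Suzuki [Su]. For odd $p$, groups with cyclic Sylow $p$-subgroups give examples in abundance, and the examples of larger $p$-rank are known through the classification of the finite simple groups. In an inductive approach to the classification, that list is available only for proper subgroups. Parker and Stroth proved the following theorem for this setting [PS, Theorem 1.3]. A *$\mathcal K$-group* is a group whose simple sections are all known simple groups, and a group is *$\mathcal K$-proper* if its proper subgroups are $\mathcal K$-groups.

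**Theorem 1.1.** *Let $G$ be a finite $\mathcal K$-proper group, $p$ an odd prime and $H$ a strongly $p$-embedded subgroup of $G$. Assume that $H\cap K$ has even order for every non-trivial normal subgroup $K$ of $G$, that $O_{p'}(H)=1$, and that $m_p(C_H(t))\ge2$ for every involution $t\in H$. Then, for some $n\ge 2$, either $F^*(G)\cong \mathrm{PSU}_3(p^n)$, or $p=3$ and $F^*(G)\cong{}^2\mathrm G_2(3^{2n-1})$.*

We give a much shorter proof. The deep results used, Theorems 2.1 and 2.2, come from the same sources as in [PS]. We quote no lemma of [PS] and do not apply the classification to $G$. The variants in [PS] with weaker $\mathcal K$-group hypotheses are not considered.

Our method is to follow the fixed points of involutions on the cosets of $H$, a point of view that goes back to [Be]. Section 3 sets this up.

Section 4 assumes $F^*(H)=O_p(H)$ and reduces to involution centralizers of type $\mathrm{PSL}_2(q)$. The new observation is that $H$ has $2$-rank at most $2$, essentially because the Fano plane cannot be $2$-coloured. This removes field automorphisms at once and makes the case $\mathrm{PSL}_3(4)$ short.

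Section 5 treats centralizers of type $\mathrm{PSL}_2(q)$, the most technical part of [PS]. We choose an involution whose centralizer has largest $2$-part, and one maximality argument (Lemma 5.4) replaces the classification of a family of $2$-groups. The last configuration is shown to contain a classical involution. No analysis of odd-order cores is needed.

Section 6 shows that $H$ has no components, treating both characteristics from one table. Section 7 completes the proof.

The overall division into cases is due to Parker and Stroth. So are the ideas behind Lemmas 3.3, 3.4, 3.6, 5.2, 6.1 and 6.4, the use of a normal four-group and of an extraspecial group in Section 5, and the use of a Cartan subgroup in Lemma 6.2. More general problems on components of dihedral type are studied in [HS], [Ha] and [Ly]; we do not use those results.

Notation follows [GLS2]. We write $x\sim y$ for conjugacy in $G$, $C_X(a,b)$ for $C_X(\langle a,b\rangle)$, and $\mathrm{PSL}_n^-$ for $\mathrm{PSU}_n$. Coprime action, the Frattini argument and Thompson's $A\times B$ lemma are used freely. Facts about known simple groups are taken from [GLS3], [AS] and [At].

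## 2. Preliminaries

We begin with the recognition theorems.

**Theorem 2.1.** *Let $X$ be a non-abelian finite simple group and $t\in X$ an involution.*

(i) [Be], [Su] *If $M$ is strongly $2$-embedded in $X$, then $X$ is $\mathrm{PSL}_2(2^a)$, $\mathrm{Sz}(2^a)$ or $\mathrm{PSU}_3(2^a)$ with $a\ge2$, and $M$ is the normalizer of a Sylow $2$-subgroup.*

(ii) [Gl] *If $S\in\mathrm{Syl}_2(C_X(t))$, then $t^X\cap S\ne\{t\}$.*

(iii) [As] *If $t$ lies in a normal subgroup of $C_X(t)$ with generalized quaternion Sylow $2$-subgroups, then $X$ is a known simple group.*

We call an involution as in (iii) *classical*.

**Theorem 2.2** ([Wa], [Th], [Bo]). *If $X$ has abelian Sylow $2$-subgroups, then $O^{2'}(X/O(X))$ is a direct product of a $2$-group and simple groups of the form $\mathrm{PSL}_2(2^a)$, $\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod 8$, $\mathrm J_1$ or ${}^2\mathrm G_2(3^{2a+1})$.*

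The next lemma is a standard form of Thompson transfer.

**Lemma 2.3.** *Suppose that $X$ has no subgroup of index $2$. Let $\Sigma\in\mathrm{Syl}_2(X)$, and let $\Sigma_0\trianglelefteq\Sigma$ with $\Sigma/\Sigma_0$ cyclic. Then every involution $u\in X$ has a conjugate $v\in\Sigma_0$ with $C_\Sigma(v)\in\mathrm{Syl}_2(C_X(v))$.*

*Proof.* The number of cosets of $\Sigma$ fixed by $u$ is odd. The $\Sigma$-class of $v\in u^X\cap\Sigma$ accounts for $|C_X(v):C_\Sigma(v)|$ of them. If every $v$ for which this index is odd lay outside $\Sigma_0$, the transfer $X\to\Sigma/\Sigma_0$ would be non-trivial on $u$. ∎

From now on $p$ is odd.

**Lemma 2.4.** *Let $Y$ be strongly $p$-embedded in $X$, with $m_p(X)\ge2$. Then $O_{p'}(X)$ is the kernel of the action on the cosets of $Y$, and $F^*(X/O_{p'}(X))$ is non-abelian simple.*

*Proof.* The kernel is a $p'$-group. Conversely, $O_{p'}(X)$ is generated by centralizers of non-trivial $p$-elements of $Y$, and so lies in $Y$. We may therefore assume that $O_{p'}(X)=1$ and that $Y$ is core-free. Then $O_p(X)=1$. If there were at least two components, each would centralize a non-trivial $p$-element of $Y$, giving $E(X)\le Y$. ∎

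**Proposition 2.5** ([GLS3, Theorems 7.6.1 and 7.6.2]). *Let $X$ be a $\mathcal K$-group with $O_{p'}(X)=1$ and $m_p(X)\ge2$, and let $Y$ be strongly $p$-embedded in $X$. Put $K=F^*(X)$ and let $P\in\mathrm{Syl}_p(Y)$. Then $X$ has one of the following types.*

(A) *$K$ is $\mathrm{PSL}_2(q)$ with $q>p$, or $\mathrm{PSU}_3(q)$, or ${}^2\mathrm G_2(q)$ with $q>p=3$. Here $q$ is a power of $p$ and $Y\cap K$ is a Borel subgroup.*

(B) *$(X,p)$ is $(\mathrm{PSL}_2(8){:}3,\,3)$ or $(\mathrm{Sz}(32){:}5,\,5)$. Here $P$ is non-abelian of order $p^3$, $P\cap K$ is cyclic, and $Y=P{:}(p-1)$.*

(C) *$(K,p,Y\cap K)$ is one of*
$$(\mathrm{PSL}_3(4),3,3^2{:}Q_8),\quad(\mathrm M_{11},3,3^2{:}SD_{16}),\quad({}^2\mathrm F_4(2)',5,5^2{:}(4\circ\mathrm{SL}_2(3))),$$
$$(\mathrm{McL},5,5^{1+2}{:}3{:}8),\quad(\mathrm J_4,11,11^{1+2}{:}(5\times2.\mathrm{Sym}(4))).$$

(D) *Either $K=\mathrm{Alt}(2p)$, $p\ge5$ and $Y\cap K=(\mathrm{Sym}(p)\wr2)\cap K$; or $K=\mathrm{Fi}_{22}$, $p=5$ and $Y\cap K=\Omega_8^+(2){:}\mathrm{Sym}(3)$.*

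*Except in type* (B), *$|X:K|$ is prime to $p$.*

The phrase "$K=\mathrm{PSL}_2(q)$" will always refer to type (A). The following properties are read off from the list.

**Lemma 2.6.** *In Proposition 2.5, let $X$ act on the cosets of $Y$.*

(i) *In types* (A)–(C), *$Y=N_X(P)$ is soluble and every non-trivial normal $p$-subgroup of $Y$ contains $Z(P)$. In types* (A) *and* (C), *$P/\Phi(P)$ is a non-cyclic chief factor of $Y$. In type* (D), *$O_p(Y)=1$.*

(ii) *Every involution of $Y$ fixes at least two points. Unless $K=\mathrm{PSL}_2(q)$, every involution of $X$ fixes a point.*

(iii) *If $m_p(C_X(u))\ge2$ for an involution $u\in K$, then $K$ is $\mathrm{PSU}_3(q)$ with $q>p$, or ${}^2\mathrm G_2(q)$.*

(iv) *If $K$ is $\mathrm{PSU}_3(q)$, $\mathrm{McL}$ or $\mathrm J_4$, then every involution of $C_Y(Z(P))$ inverts $P/\Phi(P)$. In the other cases of types* (A)–(C), *$C_Y(Z(P))=P$, except that for $\mathrm{PSL}_3(4)$ it may be $P\times\langle c\rangle$, where $c$ is an involution with $C_K(c)=Y\cap K$.*

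(v) *The involutions of $K=\mathrm{PSL}_3(4)$ are conjugate, fix $8$ points, and have $2$-groups as centralizers in $K$. An outer involution has centralizer $3^2{:}Q_8$, $\mathrm{PSL}_3(2)$ or $\mathrm{Alt}(5)$ in $K$.*

(vi) *Let $K=\mathrm{PSL}_2(q)$. Involutions of $K$ fix $2$ or $0$ points according as $q\equiv1$ or $3\pmod4$, and for involutions of $\mathrm{PGL}_2(q)\setminus K$ it is the other way round. All other involutions are field automorphisms; they centralize $\mathrm{PGL}_2(\sqrt q)$ and fix $\sqrt q+1$ points. In ${}^2\mathrm G_2(q)$, including ${}^2\mathrm G_2(3)=\mathrm{PSL}_2(8){:}3$, involutions fix $q+1$ points.*

For the first part of (ii), the degree is even except for $\mathrm M_{11}$, where the involution centralizer $\mathrm{GL}_2(3)$ does not embed in $Y$. For the second part, an involution centralizing an element of order $p$ fixes a point, and every involution of $\mathrm{Sym}(2p)$ preserves a partition into two $p$-sets. This leaves one class in each of $\mathrm{PSL}_3(4)$, ${}^2\mathrm F_4(2)'$ and $\mathrm{Fi}_{22}$, and these classes meet $Y$.

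In types (A)–(C), only $\mathrm{PSL}_2(q)$ and $\mathrm{PSL}_3(4)$ have Schur multiplier of even order. For the Ree groups and in type (B), the multiplier is trivial.

## 3. Involutions in $H$

Sections 3–6 show that the following hypothesis is contradictory.

**Hypothesis 3.1.** *$G$ is a $\mathcal K$-proper simple group which is not a $\mathcal K$-group. The subgroup $H$ is strongly $p$-embedded and of even order, $O_{p'}(H)=1$, and $m_p(C_H(t))\ge2$ for every involution $t\in H$.*

By Theorems 2.1 and 2.2, $G$ has no classical involution and has non-abelian Sylow $2$-subgroups.

Let $G$ act on the cosets of $H$, let $\alpha$ be the point fixed by $H$, and put $Q=O_p(H)$. For an involution $t\in H$, let $\Delta_t$ be its set of fixed points, and put
$$C_t=C_G(t),\quad W_t=O_{p'}(C_t),\quad X_t=C_t/W_t,\quad K_t=F^*(X_t),\quad Q_t=C_Q(t).$$
We transport this notation to conjugates of $t$.

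**Lemma 3.2.** *$C_t$ is transitive on $\Delta_t$ with kernel $W_t$, and $|\Delta_t|>p^2$. Proposition 2.5 applies to $X_t$ and $Y_t=C_H(t)/W_t$. Moreover $t^G\cap H=t^H$.*

*Proof.* By hypothesis, each point of $\Delta_t$ is the unique fixed point of a non-trivial $p$-subgroup of $C_t$, and hence of a Sylow $p$-subgroup. So $C_t$ is transitive on $\Delta_t$, which gives $t^G\cap H=t^H$.

If $|\Delta_t|>1$, then $C_H(t)$ is strongly $p$-embedded in $C_t$, and the remaining claims follow from Lemma 2.4. In that case Lemma 2.6(ii) gives $|\Delta_s|>1$ for every involution $s\in C_H(t)$. Some involution of $H$ fixes a second point, since $H$ is not strongly $2$-embedded. Passing through a central involution of a Sylow $2$-subgroup of $H$, we see that they all do. ∎

**Lemma 3.3.** *Suppose that $Q_t\ne1$. Then $X_t$ is not of type* (D). *The last term $L_t$ of the derived series of $\langle Q_t^{C_t}\rangle$ is quasisimple, covers $K_t$ and centralizes $W_t$. If $A=O^p(A)\le C_t$, then $O^{p'}(A)\le L_t$. Unless $X_t$ has type* (B), *every $p$-element of $C_t$ lies in $L_t$.*

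*Proof.* The first claim is Lemma 2.6(i). As $W_t\le H$, we have $[Q_t,W_t]\le Q\cap W_t=1$. So $\langle Q_t^{C_t}\rangle$ centralizes $W_t$, and it covers $K_t$. Finally, the index of $W_tL_t$ in $C_t$ is $p$ in type (B), and prime to $p$ otherwise. ∎

**Lemma 3.4.** *If $Q_t\ne1$, then $K_t$ is $\mathrm{PSL}_2(q)$, ${}^2\mathrm G_2(q)$ or $\mathrm{PSL}_3(4)$, or $X_t$ has type* (B).

*Proof.* Otherwise $K_t$ is $\mathrm{PSU}_3(q)$, $\mathrm M_{11}$, ${}^2\mathrm F_4(2)'$, $\mathrm{McL}$ or $\mathrm J_4$, and $|Z(L_t)|$ is odd. Let $s$ be a $2$-central involution of $L_t$ and put $A=C_{L_t}(s)$. Up to a central subgroup of odd order, $A$ is respectively
$$\mathrm{GU}_2(q),\quad \mathrm{GL}_2(3),\quad [2^9].(5{:}4),\quad 2.\mathrm{Alt}(8),\quad 2^{1+12}.3.\mathrm M_{22}.2.$$
In each case $A=O^p(A)$, $s\in O^{p'}(A)$, and $s$ centralizes a non-trivial $p$-central element of $L_t$. By Lemma 2.6(i) we may take this element in $Q_t$. Then $s\in H$ and $Q_s\ne1$, so $s\in O^{p'}(A)\le L_s$ by Lemma 3.3.

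Since $s$ is not classical, $K_s=\mathrm{PSL}_3(4)$ and $p=3$. Then $O^{3'}(A)\cong\mathrm{SL}_2(3^a)$ is normal in $C_{L_s}(t)$. So $C_{K_s}(t)$ has a subnormal subgroup $\mathrm{PSL}_2(3^a)$, contrary to Lemma 2.6(v). ∎

**Lemma 3.5.** *Suppose that $m_2(W_t)=1$. Then a Sylow $2$-subgroup $T$ of $W_t$ is cyclic and $W_t=O(C_t)T$. Also $C_t/O(C_t)$ has a normal quasisimple subgroup which covers $K_t$, centralizes the image of $T$, and is not $\mathrm{SL}_2(q)$.*

*Proof.* Since $t$ is not classical, $T$ is cyclic, so $W_t$ has a normal $2$-complement. As $\mathrm{Aut}(T)$ is a $2$-group, the last term of the derived series of $C_t/O(C_t)$ centralizes the image of $T$ and is quasisimple. If it were $\mathrm{SL}_2(q)$, then $t$ would be classical. ∎

We write $L_t^*$ for the preimage in $C_t$ of this quasisimple group.

**Lemma 3.6.** *Suppose that $m_2(W_t)=1$, and that $K_t={}^2\mathrm G_2(q)$ or $X_t$ has type* (B). *Let $S\in\mathrm{Syl}_2(C_t)$ and $E=\Omega_1(S\cap L_t^*)$. Then $t^G\cap S=tE$, and a Sylow $2$-subgroup of $N_G(S)$ is transitive on $tE$.*

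*Proof.* We have $S=T\times(S\cap L_t^*)$, and $Z(S)=T\times E$ contains every involution of $S$. Either $S$ is abelian, or $K_t=\mathrm{Sz}(32)$ and $S'=E$. The group $N_{C_t}(S)$ induces $7{:}3$ or $31{:}5$ on $E$, and is transitive on $E^\#$.

By Sylow's theorem $t^G\cap S=t^{N_G(S)}$, and by Theorem 2.1(ii) this set is not $\{t\}$. It is therefore $\{t\}\cup E^\#$, or all the involutions of $S$, or $tE$.

In the first case $N_G(S)$ fixes the product of the remaining involutions, which is $t$. In the second case $S'\ne E$, so $S$ is abelian. Then $S\in\mathrm{Syl}_2(G)$, because $S$ contains a $2$-central involution. Both cases are impossible. The last claim holds because $|tE|$ is a power of $2$. ∎

## 4. Centralizers of involutions when $F^*(H)=O_p(H)$

In this section we assume Hypothesis 3.1 and $F^*(H)=Q$. Thus $C_H(Q/\Phi(Q))=Q$. Our goal is the following theorem.

**Theorem 4.1.** *Every involution $t\in H$ satisfies:*

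$(*)$ *$m_2(W_t)=1$, $K_t=\mathrm{PSL}_2(q)$ for some $q$ depending on $t$, and no involution of $C_t$ induces a field automorphism on $K_t$.*

**Lemma 4.2.** *Theorem 4.1 holds if $Q_z=1$ for some involution $z\in H$.*

*Proof.* Here $z$ inverts $Q$, it is central modulo $Q$, and $H=QC_H(z)$. Let $a\neq z$ be any involution of $C_H(z)$. Then $Q=Q_a\times Q_{az}$ with both factors non-trivial, and $C_H(a)=Q_a\rtimes C_H(a,z)$.

We claim that $C_G(a,z)$ is a $p'$-group. Otherwise, as $C_z$ is transitive on $\Delta_z$, we may assume that $p$ divides $|C_H(a,z)|$. For $x\in\{a,az\}$, the image of $Q_x$ is then normal in $Y_x$ and has a non-trivial complement in the Sylow $p$-subgroup. By Lemma 2.6(i), $X_x$ has type (B). As $z$ inverts $Q_x$, this group embeds in $K_x$ and is cyclic. Hence $C_H(z)\cong H/Q$ embeds in $\mathrm{GL}_2(p)$, contrary to $m_p(C_H(z))\ge2$.

So $Q_a$ is an abelian Sylow $p$-subgroup of $C_a$, and $z$ centralizes no element of order $p$ in $K_a$. By Lemmas 3.4 and 2.6, one of the following holds:

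- $K_a=\mathrm{PSL}_2(q)$ and $|\Delta_a\cap\Delta_z|=2$;
- $K_a=\mathrm{PSL}_3(4)$ and $|\Delta_a\cap\Delta_z|=8$.

As $|\Delta_z|\ge10$, we get $a\notin W_z$. Thus $m_2(W_z)=1$.

By Theorem 2.1(ii), $z$ commutes with a conjugate $u\ne z$. Since $z^G\cap H\subseteq zQ$, the involution $u$ fixes no point of $\Delta_z$. So $K_z=\mathrm{PSL}_2(q')$ by Lemma 2.6(ii). An involution of $C_z$ inducing a field automorphism would fix a point of $\Delta_z$ and centralize an element of order $p$ in $L_z^*$, contrary to the claim. So $z$ satisfies $(*)$.

It follows that $m_2(C_H(z))\le2$, and that each $a$ as above fixes exactly two points of $\Delta_z$. Hence $K_a=\mathrm{PSL}_2(q)$. The group $C_H(a,z)$ contains a Sylow $2$-subgroup of $C_H(a)$, and its only involutions are $a$, $z$ and $az$. The last two invert $Q_a$. Since field automorphisms have fixed points, $a$ satisfies $(*)$. Finally, every involution of $H$ is conjugate into $C_H(z)$. ∎

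For the rest of the section we assume that $Q_t\ne1$ for every involution $t\in H$. Then Lemmas 3.3 and 3.4 apply to all of them.

**Lemma 4.3.** *$m_2(H)\le2$.*

*Proof.* Let $A\le H$ be elementary abelian of order $8$. Let $\mathcal C$ be the set of linear characters of $A$ occurring on the $A$-composition factors of $Q$. As $A$ acts faithfully, $\mathcal C$ generates the character group.

For $a\in A^\#$, the members of $\mathcal C$ trivial on $a$ are those occurring in $Q_a$. There is at least one, and by Lemma 3.4 there are at most two. Indeed, on $Q_a$ the group $A$ induces a subgroup of $\Gamma\mathrm L_1(q)$, a subgroup of $\mathrm{GL}_2(3)$, or a cyclic group.

Regard the non-trivial characters as the points of the Fano plane. Those trivial on a given $a\in A^\#$ form a line. If $1\in\mathcal C$, then no line contains two points of $\mathcal C$, so $\mathcal C$ has at most one point, which is absurd. Otherwise $\mathcal C$ meets every line and contains none. The Fano plane has no such subset, because a subset containing no line lies in the complement of a line. ∎

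**Lemma 4.4.** *$K_t\ne\mathrm{PSL}_3(4)$.*

*Proof.* Suppose that $K_t=\mathrm{PSL}_3(4)$. Then $|Q_t|=9$ and $Z(L_t)$ is a $2$-group. Let $R\in\mathrm{Syl}_2(C_H(t))$ and $R_0=R\cap L_t$, so that $R_0/Z(L_t)\cong Q_8$.

The Schur multiplier of $Q_8$ is trivial, so $R_0'=\langle s\rangle$ has order $2$, and $s$ inverts $Q_t$. Thus $V=\langle s,t\rangle\le Z(R)$ and $C_Q(V)=1$. By Lemma 4.3, $V=\Omega_1(R)$. Hence $m_2(W_t)=1$, and by Lemma 2.6(ii) every involution of $C_t$ lies in $\langle t\rangle L_t$.

The group $V$ fixes exactly $8$ points. By Lemmas 3.4 and 2.6(vi), this forces $K_x=\mathrm{PSL}_3(4)$ for every $x\in V^\#$.

Suppose that $\tau\in R\cap W_t$ has order $4$. Then $\tau^2=t$ inverts $Q_{st}$, and $R_0$ centralizes $\tau$. Elements of order $4$ in $\mathrm{GL}_2(3)$ have abelian centralizers, so $s\in R_0'$ centralizes $Q_{st}$. This contradicts $C_Q(V)=1$. Hence $|W_t|_2=2$, and likewise $|W_x|_2=2$ for all $x\in V^\#$.

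Choose $J\in\mathrm{Syl}_2(\langle t\rangle L_t)$ so that $s$ maps into the centre of $J/\langle t\rangle$. This quotient is a Sylow $2$-subgroup of $\mathrm{PSL}_3(4)$. Such a group is the product of two elementary abelian groups of order $16$ meeting in its centre, and each of its conjugacy classes has size $1$ or $4$.

As $s$ is an involution, all involutions of $K_t$ lift to involutions of $\langle t\rangle L_t$. So $J=E_1E_2$, where the $E_i$ are elementary abelian of order $32$. The group $Z=E_1\cap E_2$ is central, has order $8$, and contains $J'$ and $V$.

Let $x\in V^\#$. As $J$ is generated by involutions of $C_x$, it lies in $\langle x\rangle L_x$. By orders, $J/\langle x\rangle$ is also a Sylow $2$-subgroup of $\mathrm{PSL}_3(4)$.

Now take $a\in E_1\setminus Z$. Then $[a,J]$ is a subgroup of order $4$ in $Z$, so it contains some $x\in V^\#$. The class of $a$ in $J/\langle x\rangle$ has size $2$, a contradiction. ∎

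**Lemma 4.5.** *$K_t=\mathrm{PSL}_2(q)$ for every involution $t\in H$.*

*Proof.* Otherwise $K_t={}^2\mathrm G_2(q)$ or $X_t$ has type (B). For any such $t$, the group $L_t$ is simple and $|L_t\cap H|$ is even, so $m_2(W_t)=1$ by Lemma 4.3.

Take $S$ and $E$ as in Lemma 3.6, and let $U\in\mathrm{Syl}_2(N_G(S))$. Then $U$ normalizes $E$, and so centralizes some $s\in E^\#$. This involution has a fixed point. Choose a $p$-element $y\in N_{C_t}(S)$ which centralizes $s$ but not $E$. Then $F=[E,y]$ is non-cyclic and $C_F(y)=1$.

If $X_s$ has type (B), then $m_2(W_s)=1$. Otherwise $y\in L_s$ centralizes $W_s$. In both cases $y$ centralizes $F\cap W_s$, so $F\cap W_s=1$.

Since $tF\subseteq t^U$, the image of $U$ in $X_s$ has a non-central involution and a non-cyclic derived group. But the $2$-subgroups of $\mathrm{P\Gamma L}_2(q)$ have cyclic derived groups. In the other possibilities for $X_s$, every involution of a $2$-subgroup is central in it. ∎

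*Proof of Theorem 4.1.* Suppose that $L_t\cong\mathrm{SL}_2(q)$, with central involution $x$. Then $x\in L_t\le L_x$ by Lemma 3.3, so $x$ is classical. Hence every $L_t$ is simple.

Suppose that an involution $b\in C_t$ induces a field automorphism on $K_t$. We may take $b\in H$. As $q\equiv1\pmod 4$, it centralizes an involution $s\in L_t\cap H$. Then $\langle t,s,b\rangle$ contradicts Lemma 4.3.

Finally, suppose that $t$ lies in a four-group $V\le W_t$. Then $V$ centralizes $Q_t\ne Q$, so $Q_a>Q_t$ for some $a\in V^\#$. Thus $t$ centralizes a proper non-trivial subgroup of $Q_a$. It therefore induces a field automorphism on $K_a$, which we have just excluded. ∎

## 5. Centralizers of involutions of type $\mathrm{PSL}_2(q)$

In this section we prove the following theorem.

**Theorem 5.1.** *Under Hypothesis 3.1, some involution of $H$ fails to satisfy $(*)$.*

Suppose that they all satisfy $(*)$. Choose an involution $t\in H$ with $|C_t|_2$ as large as possible. Let $K_t=\mathrm{PSL}_2(q)$ and $S\in\mathrm{Syl}_2(C_t)$, and put
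$$L=L_t^*,\qquad T=S\cap W_t,\qquad D=S\cap L.$$
Then $T$ is cyclic, $D$ is dihedral (possibly a four-group), and $T\times D\trianglelefteq S$. The quotient $S/TD$ embeds in $\mathrm{Out}(K_t)=\langle\delta\rangle\times\langle\varphi\rangle$, where $\delta$ is the diagonal automorphism and $\varphi$ generates the field automorphisms.

Fix an involution $z\in D\cap Z(S)$. Each involution of $TL$ is conjugate in $C_t$ to $t$, $z$ or $tz$. By $(*)$, the other involutions of $C_t$ map to $\delta$; we call them *diagonal*. If $v\in S$ is diagonal, then $v\notin\Phi(S)$ and $D\langle v\rangle$ is dihedral. Also $C_D(v)=\langle z\rangle$, and the involutions of $Dv$ are conjugate under $D$.

**Lemma 5.2.** *$t$ is conjugate to $z$ or to $tz$.*

*Proof.* Suppose not. By Theorem 2.1(ii), $t$ has a diagonal conjugate $v\in S$. We may assume that $S_v=C_S(v)\in\mathrm{Syl}_2(C_G(t,v))$.

We have $\Omega_1(Z(S))=\langle t,z\rangle$, so $N_G(S)$ fixes $t$ and $S\in\mathrm{Syl}_2(G)$. As $S_v<S$, some $2$-element $g\in C_G(v)$ normalizes $S_v$ and moves $t$. It acts on $\Omega_1(S_v)=\langle t,z,v\rangle$.

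If $vt\sim t$, then $z$ and $tz$ are the only involutions of this group not conjugate to $t$, and $g$ fixes their product $t$. Hence $vt\not\sim t$ and $t^g=vz$.

Since $v\not\sim vt$, the involution $v$ centralizes $T$. Since $vz\notin\Phi(S)$, we have $t\notin\Phi(S_v)$. Therefore $T=\langle t\rangle$.

The cosets $Dv$ and $Dvt$ are not conjugate in $S$, so $S_0=D\langle vt\rangle$ is normal in $S$. The group $S/S_0$ is a central extension of $\langle t\rangle$ by a cyclic group, so it is abelian. Every conjugate of $t$ in $S$ lies in the coset $tS_0\ne S_0$. This contradicts Lemma 2.3. ∎

**Lemma 5.3.** *The following hold.*

(i) *$z$ has no fixed point, $t\sim tz$, and $q\equiv3\pmod4$.*

(ii) *An involution of $C_t$ has no fixed point if and only if it lies in $L$.*

(iii) *$T=\langle t\rangle$ and $S/T$ is dihedral. If $F\le D$ is a four-group, then $\langle t\rangle\times F$ is a Sylow $2$-subgroup of its centralizer, and $tF$ is an orbit of its normalizer in $N_G(F)$.*

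*Proof.* By Lemma 5.2 and Sylow's theorem, some $g\in N_G(S)$ maps $t$ to $z$ or $tz$.

Suppose that $D\not\le Z(S)$. Then $\Omega_1(Z(S))=\langle t,z\rangle$. Every non-central involution $x\in S$ is $S$-conjugate to $xz$. Taking $x\in D$ shows that neither $t$ nor $tz$ has this property of $z$. So $\langle z\rangle$ is characteristic in $S$, and $g$ interchanges $t$ and $tz$. Hence $|C_G(z)|_2>|S|$, and $z$ has no fixed point by the choice of $t$.

Suppose that $D\le Z(S)$. Then $|D|=4$, $q\equiv\pm3\pmod8$ and $S=T\times D$. As $g$ moves $t$, we have $|T|=2$. Since $S\notin\mathrm{Syl}_2(G)$, one of $z$ and $tz$ has a centralizer with larger $2$-part, and so has no fixed point. If this is $tz$, then $t^G\cap S=\{t\}\cup D^\#$, and $g$ fixes the product of the other three involutions, which is $t$. So it is $z$, and $t^g=tz$.

Lemma 2.6(vi) now gives (i) and (ii), and $S/T$ is dihedral.

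Let $F\le D$ be a four-group, and let $u\in tF$. Then $u\sim t$, and $F\le L_u^*$ by (ii). So some $3$-element of $C_u$ normalizes $F$ and permutes the other three elements of $tF$ cyclically. Thus $tF$ is an orbit. Finally, $T\times F\in\mathrm{Syl}_2(C_G(\langle t\rangle F))$. By the Frattini argument $\langle t\rangle$ is not characteristic in $T\times F$, so $|T|=2$. ∎

In particular, $C_t$ has $2$-rank $3$.

**Lemma 5.4.** *Let $F\le D$ be a four-group. There are $R\in\mathrm{Syl}_2(N_G(F))$ containing $t$, a subgroup $B\trianglelefteq R$, and a $3$-element $\rho\in N_{C_t}(F)$ normalizing $B$, such that:*

(i) *$B>F=C_B(t)$, $C_R(F)=B\langle t\rangle$ and $R=BC_R(t)$;*

(ii) *$\rho$ induces a fixed-point-free automorphism of order $3$ on $B$, and this automorphism is inverted by each element of $C_R(t)$ not centralizing $F$;*

(iii) *$B$ contains no conjugate of $t$.*

*Proof.* Put $E=\langle t\rangle F$. Consider pairs $(B,\rho)$ in which

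- $B$ is a $t$-invariant $2$-group with $F\le B\le C_G(F)$;
- $\rho\in N_{C_t}(F)$ is a $3$-element which normalizes $B$ and has $C_B(\rho)=1$.

There is such a pair with $B=F$. Choose one with $|B|$ maximal, and put $U=B\langle t\rangle$. Then $C_U(t)=E$. By the $A\times B$ lemma, elements of odd order in $C_G(E)$ which normalize $U$ centralize it. So $\rho$ acts on $B$ with order $3$.

If $x\in B\setminus F$ is an involution, then $xx^\rho x^{\rho^2}=1$. So $\langle x,x^\rho\rangle\times F$ is elementary abelian of order $16$, and $x\not\sim t$. This proves (iii).

Let $N=N_G(F)\cap N_G(U)$. By (iii), $t^N\subseteq Bt$. So $t^N$ is a union of $k\le4$ classes of $U$, each of size $|B|/4$. A class invariant under $\rho$ contains a fixed point of $\rho$, and $C_U(\rho)=\langle t\rangle$. Hence $k$ is $1$ or $4$.

Suppose that $k=4$. Then $t^N=Bt$, so $B\trianglelefteq N$. The subgroup $N_1=C_N(F)\langle\rho\rangle$ has index at most $2$ in $N$, and is transitive on the four classes. The stabilizer of $t^U$ in $N_1$ is $UC_{N_1}(t)$, in which $U$ has odd index. So $N_1$ induces $\mathrm{Alt}(4)$.

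Let $U_1\in\mathrm{Syl}_2(N_1)$. Then $U_1$ centralizes $F$ and is transitive on $Bt$, and $U_1/U$ is a four-group. The Frattini argument gives a $3$-element $\sigma\in N_1$ which normalizes $U_1$ and acts non-trivially on $U_1/U$. It fixes an element of $Bt$, and after conjugating in $U_1$ we may assume that it fixes $t$. By the $A\times B$ lemma, $\sigma$ acts non-trivially on $F$. So $\langle t\rangle$ is self-centralizing in the $2$-group $C_{U_1}(\sigma)$, whence $C_{U_1}(\sigma)=\langle t\rangle$.

Elements of $Bt$ have elementary abelian centralizers in $U_1$, so none of them is a square in $U_1$. Thus $U_1/B$ is elementary abelian. The pair $(B[U_1,\sigma],\sigma)$ now contradicts the maximality of $B$.

Hence $k=1$ and $N=UC_N(t)$. By Lemma 5.3(iii), $B\neq F$. Also $U\in\mathrm{Syl}_2(C_N(F))$, and so $U\in\mathrm{Syl}_2(C_G(F))$. By the Frattini argument, $N$ contains a Sylow $2$-subgroup $R$ of $N_G(F)$.

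The group induced on $U$ by $C_N(t)$ is a central extension of $\langle t\rangle$ by $\mathrm{Alt}(3)$ or $\mathrm{Sym}(3)$. So $\rho$ generates a normal subgroup of it. Thus $B=[U,\rho]$ is normal in $N$, and (i) and (ii) follow. ∎

The group $B$ has a $\rho$-invariant subgroup $B_0$ of order $16$ containing $F$. Its derived group has order at most $2$ and admits $\rho$, so it is trivial. Thus $B_0$ is $\mathbb Z_2^4$ or $\mathbb Z_4\times\mathbb Z_4$.

**Lemma 5.5.** *There is a four-group $F\le D$, normal in $S$, such that $N_G(F)$ contains a Sylow $2$-subgroup of $G$.*

*Proof.* A Sylow $2$-subgroup $\Sigma$ of $G$ has $2$-rank at least $3$, so it has a normal four-group $F$. By Lemma 2.3, applied to $C_\Sigma(F)$, we may assume that $F\le S\le\Sigma$. We must show that $F\le D$.

Suppose that $F$ contains a conjugate $u$ of $t$. Then $|\Sigma:C_\Sigma(u)|\le2$. So $u$ centralizes a subgroup of order $8$ in a conjugate of $B_0$. This subgroup is abelian and non-cyclic, and it avoids $u$ by Lemma 5.4(iii). But it cannot embed in the dihedral group $S/\langle t\rangle$.

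So if $F\not\le D$, then $F$ contains a diagonal involution $v$ and maps onto a normal four-group of $S/\langle t\rangle$. This forces $|S|=16$ and $|D|=4$. As $v$ has a fixed point, the choice of $t$ gives $|\Sigma|\le2|C_G(v)|_2\le32$. However, $|C_G(D)|_2\ge32$ by Lemma 5.4, and $v\in N_G(D)\setminus C_G(D)$. This is a contradiction. ∎

Fix $F$ as in Lemma 5.5, and take $R$, $B$ and $\rho$ from Lemma 5.4. Then $R\in\mathrm{Syl}_2(G)$. As $S$ normalizes $F$, we have $|S|\le16$.

**Lemma 5.6.** *We may take $S=\langle t\rangle\times F\langle d\rangle$, where $F=D$, $F\langle d\rangle$ is dihedral of order $8$, and $t\sim d\sim dt$. Moreover $|R|=64$ and $B\cong\mathbb Z_4\times\mathbb Z_4$.*

*Proof.* The group $R/B\cong C_R(t)/F$ has order at most $4$. By Lemmas 2.3 and 5.4(iii), it is a four-group, and each non-trivial coset of $B$ contains a conjugate of $t$. So we may take $S=C_R(t)=\langle t\rangle\times F\langle d\rangle$, with $d$ an involution not centralizing $F$, and choose $z\in F\cap Z(S)$ accordingly.

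On $B$, the elements $\rho$ and $d$ generate $\mathrm{Sym}(3)$. As $\rho$ is fixed-point-free, $B$ has an invariant central series whose factors are four-groups on which $d$ acts freely. Induction along this series shows that the involutions of $Bd$ are conjugate under $B$, and that $|C_B(d)|^2=|B|$. The same holds for $dt$.

Hence $d\sim t\sim dt$. So $d$ is diagonal and $D=F$. Also $4|C_B(d)|=|C_R(d)|\le16$, which gives $B=B_0$ and $|R|=64$.

Suppose that $B\cong\mathbb Z_2^4$. Put $M=N_G(B)/C_G(B)$. Its Sylow $2$-subgroup is the image $V$ of $\langle t,d\rangle$.

Every four-group of $C_t$ containing no conjugate of $t$ is $C_t$-conjugate to $F$. So some $g\in G$ maps $(t,F)$ to $(d,C_B(d))$. By Sylow's theorem in $C_G(F^g)$, we may alter $g$ so that it maps $B\langle t\rangle$ to $B\langle d\rangle$. It then normalizes $B$, the unique abelian subgroup of index $2$ in each. Arguing in the same way with $dt$, we see that the involutions of $V$ are conjugate in $M$, and hence in $N_M(V)$.

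Under $\mathrm{GL}_4(2)\cong\mathrm{Alt}(8)$, the element $\rho$ becomes a $3$-cycle, and $C_V(\rho)=\langle t\rangle$. So $\langle\rho\rangle$ has at least three conjugates in $M$. The $3$-cycles of $M$ generate a normal subgroup which is a direct product of alternating groups with disjoint supports. At most two factors have degree $3$, and $|M|_2=4$. So the factor containing $\rho$ is $\mathrm{Alt}(4)$ or $\mathrm{Alt}(5)$, and it contains $V$. But in these groups no involution centralizes a $3$-cycle. ∎

*Proof of Theorem 5.1.* We show that $z$ is classical.

Put $A=\langle t,d,z\rangle$. The six elements of $A\setminus\langle z\rangle$ are conjugate to $t$. The only other elementary abelian subgroup of order $8$ in $S$ is $\langle t\rangle F$, which contains four conjugates of $t$. So $N_G(A)$ is transitive on these six elements.

We have $A\in\mathrm{Syl}_2(C_G(A))$, and $N_{C_t}(A)$ induces a group of order $2$ on $A$. Hence $N_G(A)/C_G(A)\cong\mathrm{Alt}(4)$, and $N_G(A)$ fixes $z$.

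Let $S\le X\in\mathrm{Syl}_2(N_G(A))$. Then $|X|=32$ and $Z(X)=\langle z\rangle$. Put $\overline C=C_G(z)/\langle z\rangle$. Some $3$-element $\sigma\in N_G(A)$ normalizes $X$ and acts fixed-point-freely on $\overline X$. So $\overline X$ is abelian, for the same reason as $B_0$. It is generated by conjugates of the elementary abelian group $\overline S$. Thus $X$ is extraspecial, and since it contains $A$, we have $X\cong Q_8\circ Q_8$. The two quaternion factors contain all its elements of order $4$.

Let $X\le\Sigma\in\mathrm{Syl}_2(G)$, so that $|\Sigma:X|=2$. By Lemma 5.6, $\Sigma$ has a subgroup $\mathbb Z_4\times\mathbb Z_4$. So some $w\in\Sigma\setminus X$ centralizes an element of order $4$ in $X$. Therefore $\Sigma$ normalizes both quaternion factors, and so does $N_G(X)$.

Since $|C_{\overline C}(\overline t)|_2\le16$, the element $w$ fixes no element of $\overline A^{\#}$. So it acts freely on $\overline X$, and $Z_0=C_{\overline X}(w)$ has order $4$. Consequently $\overline\Sigma\setminus\overline X$ contains an involution $y$, and its involutions form the coset $yZ_0$. The group $Z=\langle y\rangle\times Z_0$ is normal and self-centralizing in $\overline\Sigma$. So $Z\in\mathrm{Syl}_2(C_{\overline C}(Z))$, and $Z$ is not conjugate into $\overline X$.

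Suppose that $\overline C$ has no subgroup of index $2$. By Lemma 2.3 there is $g\in\overline C$ with $y^g\in\overline X$ and $Z^g\le\overline\Sigma$. As $Z^g\not\le\overline X$, we have $Z^g=Z$, and so $y^g\in Z_0$. Now $N_{\overline C}(Z)$ induces a subgroup of $\mathrm{GL}_3(2)$ whose Sylow $2$-subgroup is the four-group centralizing $Z_0$. Such a subgroup is $2$-closed, so it leaves $Z_0$ invariant. This is a contradiction.

So $\overline C$ has a subgroup $C_0$ of index $2$, with Sylow $2$-subgroup $\overline X=[\overline X,\sigma]$. The normalizer of $\overline X$ in $C_0$ induces a subgroup of odd order of $\mathrm O_4^+(2)$ containing $\sigma$. This subgroup does not have order $9$. Otherwise all non-central involutions of $X$ would be conjugate, whereas $X$ contains both $t$ and $F$. So it has order $3$.

Apply Theorem 2.2 to $C_0$. As $\sigma$ is fixed-point-free, a simple factor would have the whole of $\overline X$ as a Sylow $2$-subgroup. It would then be $\mathrm{PSL}_2(16)$, which induces a group of order $15$ on $\overline X$. So there is no simple factor, and
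$$C_G(z)=O(C_G(z))N_G(X).$$
The product of $O(C_G(z))$ with either quaternion factor of $X$ is therefore normal in $C_G(z)$. So $z$ is classical, a contradiction. ∎

## 6. Components in $H$

We assume Hypothesis 3.1 and $E=E(H)\neq1$, and derive a contradiction. As $O_{p'}(H)=1$, every component has order divisible by $p$, and $Z(E)$ is a $p$-group.

**Lemma 6.1.** *$E$ is quasisimple.*

*Proof.* Suppose not, and let $t$ be an involution in one component. Then $Q$ and the other components embed in $Y_t$, so $X_t$ has type (D). Letting $t$ vary, we find that $Q=1$ and $p\ge5$. There are at most three components, and each is $\mathrm{Alt}(p)$ or, if $p=5$, $\Omega_8^+(2)$. So $E$ contains a Sylow $p$-subgroup of $H$. But a product of $2$-central involutions, one from each component, has a $p'$-group as its centralizer in $E$. ∎

**Lemma 6.2.** *$Q=1$.*

*Proof.* Suppose that $Q\ne1$. We first prove the following claim.

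> Let $A<G$ satisfy $Q\le A\not\le H$ and $m_p(A)\ge2$. Let $x\in A\cap E$ be an involution outside $O_{p'}(A)$. Then the socle $K$ of $A/O_{p'}(A)$ is $\mathrm{PSU}_3(q)$, $\mathrm{McL}$ or $\mathrm J_4$, and $A\cap E$ has non-abelian Sylow $p$-subgroups.

Use the notation of Proposition 2.5 for $A/O_{p'}(A)$. Since $x$ centralizes $Q$, its image centralizes $Z(P)$, and Lemma 2.6(iv) applies.

By Lemma 3.2, $x$ centralizes $O_p(G_\beta)$ for every $\beta\in\Delta_x$. Also $x$ fixes a second point of the orbit $\alpha^A$. So its centralizer in $K$ does not fix $\alpha$, and its image is not the involution $c$. Hence $K$ is as stated, and $P=[P,x]$ lies in the image of $A\cap E$. This proves the claim.

Let $t\in E$ be an involution. By the claim and Lemma 3.4, every involution of $C_E(t)$ lies in $W_t$. So commuting involutions of $E$ have the same fixed points. Let $N$ be the stabilizer of the set $\Delta_t$, and let $W=O_{p'}(N)$ be the kernel of its action on $\Delta_t$.

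We have $E\not\le N$, as $W\cap E$ is a $p'$-group containing $t$. The group $N\cap E$ contains a Sylow $2$-subgroup of $E$, and all its involutions have fixed set $\Delta_t$. So it is strongly $2$-embedded in $E$.

By Theorem 2.1(i), $N\cap E$ is a Borel subgroup of $E$, and $E$ has rank one in characteristic $2$. So $N\cap E$ has a cyclic Hall subgroup $J$ of order $2^a-1$ which permutes its involutions regularly. The group $N_E(J)$ has an abelian subgroup of index $2$ and contains an involution $w\notin N$.

As $N=C_t(N\cap H)$, we have $|N:C_t|=2^a-1$ and $\langle Q^N\rangle=\langle Q^{C_t}\rangle$. So $L_t\trianglelefteq N$, and $N/W$ has socle $K_t$. In Proposition 2.5 the socle determines $|P|$, so $p$ does not divide $2^a-1$. Since $J$ has odd order and centralizes $Q$, Lemmas 3.4 and 2.6(iv) give $J\le W$.

Now $[Q,W]=1$, so $L_t$ centralizes $W$. Thus $A=N_G(J)$ contains $Q$ and $L_t$. By the Frattini argument, it also contains a Sylow $p$-subgroup of $N\cap H$. The claim gives $w\in O_{p'}(A)$. So $w$ fixes $\alpha^A\supseteq\Delta_t$ pointwise, contrary to $w\notin N$. ∎

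Thus $E$ is a known simple group and $E\le H\le\mathrm{Aut}(E)$.

**Lemma 6.3.** *Let $t\in H$ be an involution and $M=C_E(t)$.*

(i) *If $M$ has non-abelian composition factors of order divisible by $p$, then they are exactly two copies of $\mathrm{Alt}(p)$ with $p\ge5$, or one copy of $\Omega_8^+(2)$ with $p=5$.*

(ii) *Unless $X_t$ has type* (B), *$M$ contains a Sylow $p$-subgroup of $C_H(t)$.*

*Proof.* The group $C_H(t)/M$ embeds in $\mathrm{Out}(E)$, which has a normal series whose factors are cyclic groups or $2$-groups. So $C_H(t)/M$ is soluble, and its chief factors of odd order are cyclic. Now use Proposition 2.5 and Lemma 2.6(i). ∎

**Lemma 6.4.** *$E$ is not alternating or sporadic.*

*Proof.* Otherwise $\mathrm{Out}(E)$ is a $2$-group, so $p^2$ divides $|M|$. Take $t=(1\,2)(3\,4)$ in the alternating case. In the sporadic case take $t$ in class $2A$, or in class $2C$ if $E=\mathrm{Co}_1$. By [GLS3, Table 5.3], whenever the square of an odd prime divides $|M|$, the group $M$ has exactly one non-abelian composition factor. This factor has order divisible by that prime, and it is not $\Omega_8^+(2)$. This contradicts Lemma 6.3(i). ∎

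So $E$ is of Lie type. For the rest of the section, $q$ is the order of its field and $r$ is the characteristic.

**Lemma 6.5.** *$E$ is not $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$ or $\mathrm{PSL}_3^\pm(2^a)$.*

*Proof.* Suppose otherwise, and let $t\in E$ be an involution. Then $M$ has cyclic Sylow $p$-subgroups, so $X_t$ has type (B). As $\mathrm{Out}(E)$ has abelian Sylow $p$-subgroups, $p$ divides $|M|$. This excludes $\mathrm{PSL}_2(2^a)$, $\mathrm{Sz}(2^a)$, $\mathrm{PSL}_3(2)$ and $\mathrm{PSL}_3(4)$, where $M$ is a $2$-group.

Let $E=\mathrm{PSL}_3^\pm(q)$ with $q$ even. Then $p$ divides $q\mp1$ and $M$ is $2$-closed. As $Y_t$ has even order and $O_2(Y_t)=1$, the index $|H:E|$ is even. So $H$ contains a graph, field or graph-field automorphism $u$ of order $2$. The only non-abelian composition factor of $C_E(u)$ is $\mathrm{PSL}_2(q)$ or $\mathrm{PSL}_3^\pm(\sqrt q)$, and its order is divisible by $p$. This contradicts Lemma 6.3(i).

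Let $E=\mathrm{PSL}_2(q)$ with $q$ odd; by Lemma 6.4, $q\ne9$. Then $M$ is dihedral, and $W_t$ centralizes $O_p(M)\ne1$. So an involution $u\ne t$ of $W_t$ would be a field automorphism of $E$, with $C_E(u)\cong\mathrm{PGL}_2(\sqrt q)$ containing $O_p(M)$. By Lemma 6.3(i) there is no such $u$, and $m_2(W_t)=1$. Lemma 3.6 now shows that a product of two commuting conjugates of $t$ is never conjugate to $t$. But $E$ contains a four-group and has only one class of involutions. ∎

**Lemma 6.6.** *$E$ is not of Lie type.*

*Proof.* If $r=2$, let $t\in E$ be a long root involution. If $r$ is odd, let $t$ be the involution of a fundamental subgroup $\mathrm{SL}_2(q)$, or any involution if $E={}^2\mathrm G_2(q)$. Put $M_0=O^{r'}(M)/O_r(M)$.

For the Ree groups $M_0=\mathrm{PSL}_2(q)$. Otherwise, up to central factors, $M_0$ is $M_1$ if $r=2$, and $\mathrm{SL}_2(q)\circ M_1$ if $r$ is odd. Here $M_1$ is given in the following table; see [GLS3, Table 4.5.1] and [AS].

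| $E$ | $M_1$ | $E$ | $M_1$ |
|---|---|---|---|
| $\mathrm{PSL}_n^\pm(q)$ | $\mathrm{SL}_{n-2}^\pm(q)$ | $\mathrm F_4(q)$ | $\mathrm{Sp}_6(q)$ |
| $\mathrm{PSp}_{2n}(q)$ | $\mathrm{Sp}_{2n-2}(q)$ | ${}^2\mathrm F_4(q)'$ | $\mathrm{Sz}(q)$ |
| $\mathrm P\Omega_n^\pm(q)$, $n\ge7$ | $\mathrm{SL}_2(q)\circ\Omega_{n-4}^\pm(q)$ | $\mathrm E_6^\pm(q)$ | $\mathrm{SL}_6^\pm(q)$ |
| $\mathrm G_2(q)$ | $\mathrm{SL}_2(q)$ | $\mathrm E_7(q)$ | $\Omega_{12}^+(q)$ |
| ${}^3\mathrm D_4(q)$ | $\mathrm{SL}_2(q^3)$ | $\mathrm E_8(q)$ | $\mathrm E_7(q)$ |

Outside the groups of Lemma 6.5, every odd prime dividing $|M|$ or the order of the diagonal outer automorphism group divides $|M_0|$. Modulo diagonal automorphisms, $\mathrm{Out}(E)$ has abelian Sylow $p$-subgroups. So Lemma 6.3(ii) shows that $p$ divides $|M_0|$.

We now compare the table with Lemma 6.3(i). We discard the alternating groups, and regard $\mathrm{PSU}_4(2)$ and $\mathrm G_2(2)'$ as $\mathrm{PSp}_4(3)$ and $\mathrm{PSU}_3(3)$. Four cases remain.

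*Case 1: $(E,p)$ is $(\mathrm{PSL}_3^\pm(3),3)$ or $({}^2\mathrm F_4(2)',5)$.* Here $|C_H(t)|_p=p$, contrary to Hypothesis 3.1.

*Case 2: $(E,p)$ is $(\mathrm{PSU}_5(2),3)$.* Here $M/O_2(M)\cong3^{1+2}{:}\mathrm{SL}_2(3)$, so $M/O_{3'}(M)$ is not $3$-closed. But $Y_t$ is $3$-closed.

*Case 3: $(E,p)$ is $(\Omega_7(3),3)$, $(\mathrm P\Omega_8^+(3),3)$, $(\Omega_8^+(2),3)$ or $(\Omega_{12}^+(2),5)$.* In the first two groups, take an involution acting as $-1$ on a $6$-space of minus type and trivially on its orthogonal complement. In the last two, take a product of two commuting transvections. The centralizers have composition factors $\mathrm{PSU}_4(3)$, $\mathrm{PSU}_4(3)$, $\mathrm{Alt}(6)$ and $\mathrm{Sp}_8(2)$ respectively. This contradicts Lemma 6.3(i).

*Case 4: $p\in\{3,5\}$ and $E$ is $\mathrm{PSp}_4(p)$, $\mathrm{PSL}_4^\pm(p)$ or $\mathrm G_2(p)$.* Here $M_0=\mathrm{SL}_2(p)\circ\mathrm{SL}_2(p)$ and $\mathrm{Out}(E)$ is a $2$-group. Every element of order $2$ in $\mathrm{Out}(E)$ is represented by an involution whose centralizer in $E$ has a unique non-abelian composition factor [GLS3, Table 4.5.1 and Proposition 4.9.1]. This factor can be taken to be

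- $\mathrm{PSL}_2(p^2)$, if $E=\mathrm{PSp}_4(p)$;
- $\mathrm{PSL}_3^\pm(p)$, $\mathrm{PSp}_4(p)$ or $\mathrm{PSL}_2(p^2)$, if $E=\mathrm{PSL}_4^\pm(p)$;
- $\mathrm{PSL}_2(8)$, if $E=\mathrm G_2(3)$.

Also $\mathrm{Out}(\mathrm G_2(5))=1$. So $H=E$ by Lemma 6.3(i).

Now $M/M_0$ is a group of order $2$, a four-group or a dihedral group of order $12$. It has no element of order $4$. On the other hand, the Sylow $p$-subgroups of $X_t$ have order $p^2$. So $K_t$ is $\mathrm{PSL}_2(9)$, $\mathrm{PSL}_3(4)$ or $\mathrm M_{11}$ if $p=3$, and it is $\mathrm{Alt}(10)$ if $p=5$. In each case $Y_t/O^{p'}(Y_t)$ has an element of order $4$. As this group is a quotient of $M/M_0$, we have a contradiction. ∎

## 7. Proof of the main theorem

*Proof of Theorem 1.1.* As $H$ contains an involution, $m_p(H)\ge2$. By Lemma 2.4, $O_{p'}(G)\le O_{p'}(H)=1$, and $K=F^*(G)$ is non-abelian simple. The Frattini argument gives $G=KH$.

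Suppose that $K$ is not a $\mathcal K$-group. Then $G=K$, and Hypothesis 3.1 holds. Section 6 shows that $E(H)=1$, so $F^*(H)=O_p(H)$. Theorems 4.1 and 5.1 now contradict each other.

Hence $K$, and with it $G$, is a $\mathcal K$-group, and Proposition 2.5 applies to $G$. By hypothesis, $H\cap K$ contains an involution whose centralizer has $p$-rank at least $2$. Lemma 2.6(iii) shows that $K\cong\mathrm{PSU}_3(p^n)$, or that $p=3$ and $K\cong{}^2\mathrm G_2(3^{2n-1})$, with $n\ge2$. ∎
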